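\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Numbers with normal $\beta$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Kong proved that if $1<\beta\le 1.80194\ldots$, then every $x\in(0,\frac1{\beta-1})$ has a simply normal $\beta$-expansion with digits $0$ and $1$. We obtain normal expansions, over any alphabet $\{0,\ldots,M\}$. Let $\G(M)$ be the generalised golden ratio. We prove that if $\beta\in(1,\G(M))$ is transcendental, or just free of exact overlaps, then every $x\in(0,\frac M{\beta-1})$ has a normal $\beta$-expansion. The bound $\G(M)$ is optimal, and the conclusion fails for Pisot numbers. For the same bases, a vector of digit frequencies is attained by every $x$ if and only if its entropy is at least $\log\beta$. When $M$ is even we characterise, Salem numbers aside, all bases in which every $x$ has a normal expansion. We also show that the critical base asked for by Baker and Kong does not exist when $M\ge3$.
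\end{abstract}

\maketitle

\section{Introduction}

Representations of real numbers in a non-integer base go back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. In such a base a number usually has many representations, and one can try to select one with prescribed statistics. This paper is about when every number has a representation that is normal.

Fix an integer $M\ge1$ and $\beta\in(1,M+1)$. Put $\A:=\{0,\ldots,M\}$, $c:=\frac M{\beta-1}>1$ and $I:=[0,c]$. A sequence $(a_i)\in\A^{\mathbb N}$ is a \emph{$\beta$-expansion} of $x\in I$ if $x=\sum_{i\ge1}a_i\beta^{-i}$. Given a shift-invariant probability measure $\mu$ on $\A^{\mathbb N}$, a sequence is \emph{$\mu$-generic} if each finite word $z$ occurs in it with limiting frequency $\mu[z]$. It is \emph{normal} if it is generic for the uniform Bernoulli measure, and \emph{simply normal} if each digit has frequency $\frac1{M+1}$. Extending \cite{BakD}, Baker and Kong proved the following.

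\begin{theorem}[\cite{BK}]\label{thm:BK}
Let $M=1$, and let $\beta_T\approx1.80194$ be the root of $x^3-x^2-2x+1$ in $(1,2)$. If $\beta\le\beta_T$ then every $x\in(0,c)$ has a simply normal $\beta$-expansion.
\end{theorem}

The constant $\beta_T$ is optimal \cite{JSS}. Baker and Kong asked for an analogue with larger alphabets. Baker \cite{BakE} showed that for any $M$ the conclusion holds when $\beta<\frac{1+\sqrt5}2$. More generally, he showed that if $\beta^{n+1}<\beta^n+1$, then every $x\in(0,c)$ attains every frequency vector with entries at most $\frac n{n+1}$.

Less is known about longer words. For $M=1$, Sidorov \cite{Sid} noted that for almost every $\beta$ almost every $x$ has a normal expansion, and asked whether this is so for all $\beta$. The results we know of for \emph{every} $x$ concern \emph{universal} expansions, in which each word is only required to occur once. For $M=1$ these exist for all $x\in(0,c)$ when $\beta<\sqrt2$ and $\beta^2$ is not Pisot, by work of Erd\H os and Komornik \cite{EK}, Akiyama and Komornik \cite{AK}, and Feng \cite{Feng}.

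The natural limit for such results is the \emph{generalised golden ratio}
\[
\G(2k):=k+1,\qquad \G(2k+1):=\frac{k+1+\sqrt{k^2+6k+5}}2 .
\]
Baker \cite{BakG} proved that if $\beta<\G(M)$ then every $x\in(0,c)$ has uncountably many expansions, and that this fails if $\beta\ge\G(M)$. We say that $\beta$ has \emph{no exact overlaps} if it is not a root of a non-zero polynomial with coefficients in $\{-M,\ldots,M\}$. Every transcendental number has this property, and so does every reduced fraction with numerator greater than $M$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $\beta\in(1,\G(M))$ has no exact overlaps. Then every $x\in(0,c)$ has a normal $\beta$-expansion. Moreover:
\begin{enumerate}
\item If $\mu$ is ergodic, then every $x\in(0,c)$ has a $\mu$-generic $\beta$-expansion if and only if the entropy of $\mu$ is at least $\log\beta$.
\item If $(p_0,\ldots,p_M)$ is a probability vector, then every $x\in(0,c)$ has a $\beta$-expansion with these digit frequencies if and only if $-\sum_d p_d\log p_d\ge\log\beta$.
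\end{enumerate}
\end{theorem}

For each $\beta\ge\G(M)$ some $x\in(0,c)$ has no normal expansion (Lemma \ref{lem:sharp}), so the range is optimal. An arithmetic hypothesis is also needed. To describe what happens for the countably many bases with exact overlaps, let $h_\beta$ be the \emph{Garsia entropy}
\[
h_\beta:=\lim_{n\to\infty}\frac1nH\Big(\sum_{i=1}^na_i\beta^{-i}\Big),
\]
where $H$ is Shannon entropy and the $a_i$ are independent and uniform in $\A$. We count the integers $2,3,\ldots$ as Pisot numbers.

\begin{theorem}\label{thm:alg}
Suppose that $\beta\in(1,\G(M))$ is not a Salem number. If $M$ is odd and $\beta\ge\frac{M+1}2$, suppose also that $\beta$ is not a root of a monic polynomial with coefficients in $\{-M,\ldots,M\}$. Then every $x\in(0,c)$ has a normal $\beta$-expansion if and only if $\beta$ is not a Pisot number and $h_\beta\ge\log\beta$.
\end{theorem}

By \cite{Hoch,KK,OAI}, the condition $h_\beta\ge\log\beta$ says that the Bernoulli convolution $\nu_\beta$, the law of $\sum_{i\ge1}a_i\beta^{-i}$, has dimension one. We do not classify the bases excluded from Theorem \ref{thm:alg}. In particular, for $M=1$ our existence results cover only the bases with no exact overlaps.

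Let $\mathcal N_\beta(M)$ be the set of $x\in(0,c)$ with no simply normal $\beta$-expansion. Question Q4 of \cite{BK} asks whether there is a critical value $\beta_c$ such that $\mathcal N_\beta(M)$ is empty for $\beta<\beta_c$ and non-empty for $\beta>\beta_c$.

\begin{theorem}\label{thm:Q4}
Let $M\ge2$. Then $\mathcal N_\beta(M)$ is empty for all but countably many $\beta<\G(M)$, and non-empty for all $\beta\ge\G(M)$. If $M\ge3$ then it is non-empty for some $\beta<\G(M)$, so there is no critical value.
\end{theorem}

Two ideas in our proof come from the recent solutions of the exact overlaps conjecture by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}. One is to add up many close pairs of points, taken from blocks of very different lengths, until their sum is smooth. The other is to exploit the small size of the sumsets of $\{\sum_{i<n}a_i\beta^i\}$. Those papers treat typical points of a self-similar measure, where the digits are independent. We need to treat every point, and for this we use the combinatorial Proposition \ref{prop:trees}. We do not use the theorems of \cite{KK,OAI} in any proof.

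Section \ref{sec:prelim} contains the preliminaries. Theorems \ref{thm:main} and \ref{thm:alg} are proved in Section \ref{sec:proof}. In Section \ref{sec:ex} we give the examples behind Theorem \ref{thm:Q4}, answer Sidorov's question in the negative, and list some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamical preliminaries}
For a word $w=w_1\ldots w_n$ over $\A$ put
\[
v(w):=\sum_{i=1}^nw_i\beta^{n-i},\qquad T_w(y):=\beta^ny-v(w),
\]
so that $T_{uw}=T_w\circ T_u$. We call $v(w)$ the \emph{value} of $w$. If $(a_i)$ is an expansion of $x$, then its \emph{orbit} $(T_{a_1\ldots a_n}(x))_{n}$ lies in $I$. Conversely, $(a_i)$ is an expansion of $x$ as soon as infinitely many of these points lie in $I$.

Fix $\delta>0$ with $c-2\beta\delta\ge1$, and put
\[
J:=[\beta\delta,c-\beta\delta],\qquad J':=[\delta,c-\delta].
\]

\begin{lemma}\label{lem:steer}
Each $y\in J'$ has a digit $d$ with $T_d(y)\in J$. Each $x\in(0,c)$ has a word $w$ with $T_w(x)\in J$.
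\end{lemma}

\begin{proof}
Since $J$ has length at least $1$, we have $\bigcup_{d\in\A}(J+d)=\beta J'$. A point of $(0,c)\setminus J'$ is brought into $J'$ by iterating $T_0$ or $T_M$.
\end{proof}

Two words $u,u'$ of the same length are \emph{separated} if $v(uw)\ne v(u'w')$ for all words $w,w'$ of the same length, including the empty word. A set of words of the same length is \emph{separated} if its elements are pairwise separated. If $\F$ is separated, and the sets $\F_u$ $(u\in\F)$ are separated sets of words of one common length, then $\{uw:u\in\F,\ w\in\F_u\}$ is separated. When $\beta$ has no exact overlaps, any two distinct words of the same length are separated. In general, if $u,u'$ are not separated then
\begin{equation}\label{eq:nonsep}
v(u)-v(u')=\sum_{i=1}^re_i\beta^{-i}\quad\text{for some }r\ge0\text{ and integers }|e_i|\le M.
\end{equation}

We call $\beta$ \emph{branching} if for every $x\in(0,c)$ there are separated words $u,u'$ with $T_u(x),T_{u'}(x)\in(0,c)$.

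\begin{lemma}\label{lem:branch}
The base $\beta$ is branching in each of the following cases.
\begin{enumerate}
\item $\beta<\G(M)$, and $\beta$ is not a root of a monic polynomial with coefficients in $\{-M,\ldots,M\}$.
\item $\beta<\lfloor M/2\rfloor+1$, and $\beta$ is an algebraic integer that is neither Pisot nor Salem.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite{BakG}, $x$ has uncountably many expansions. Only countably many end in $0^\infty$ or $M^\infty$, so two of them have orbits in $(0,c)$. Say they begin with $ud$ and $ud'$, where $d<d'$ are digits. Then $ud$ and $u(d+1)$ both map $x$ into $(0,c)$, and they are separated by hypothesis.

(2) Let $m:=\lfloor\beta\rfloor\le M/2$, and let $\alpha\ne\beta$ be a conjugate of $\beta$ with $|\alpha|>1$. Following Akiyama and Komornik \cite{AK}, we find integers $|e_i|\le m$ with $e_0=-1$ and
\begin{equation}\label{eq:AK}
\sum_{i\ge0}e_i\beta^{-i}=0\ne\sum_{i\ge0}e_i\alpha^{-i}.
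\end{equation}
If $\alpha$ is real and positive, any expansion $(e_i)_{i\ge1}$ of $1$ with digits in $\{0,\ldots,m\}$ will do.

Otherwise the null sequence $(\operatorname{Re}\alpha^{-i})_{i\ge0}$ takes negative values, so it attains its minimum at a first index $j\ge1$. Put $r_i:=\operatorname{Re}\big((\alpha-1)\alpha^{-j-i}\big)$. Then $r_0>0$, and $r_1+\cdots+r_k\le0$ for all $k$. Let $P_k:=\{1,\ldots,k\}\cup\{i>k:r_i\le0\}$, and take the least $k\ge0$ with $m\sum_{i\in P_k}\beta^{-i}\ge1$. If $k\ge1$ then $r_k>0$ and $m\sum_{1\le i<k}\beta^{-i}<1$, by minimality. As $\beta<m+1$, the sums $\sum_{i\ge l}e_i\beta^{-i}$ with $0\le e_i\le m$ on $P_k$ and $-m\le e_i\le0$ off $P_k$ fill an interval, for each $l\geq1$. So we can solve $\sum_{i\ge1}e_i\beta^{-i}=1$ with these signs and with $e_i=m$ for $1\le i<k$. Then $\sum_{i\ge1}e_ir_i\le m(r_1+\cdots+r_k)<r_0$, which gives \eqref{eq:AK}.

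Now let $x\in(0,c)$. Repeatedly applying to the current point $y$ the digit $\min\{M,\lceil\beta y\rceil-1\}$, we reach a point $y\in(0,1]$. Prefix zeros to $(e_i)$ and index it from $1$, so that its positive and negative parts satisfy $t:=\sum e_i^+\beta^{-i}=\sum e_i^-\beta^{-i}<y$. By Lemma \ref{lem:steer} for the alphabet $\{0,\ldots,m\}$, the point $y-t$ has an expansion $(a_i)$ over that alphabet with orbit in $(0,\frac m{\beta-1})$. Then $(a_i+e_i^+)$ and $(a_i+e_i^-)$ are expansions of $y$ over $\A$ with orbits in $(0,c)$. The values of their prefixes of length $n$ differ by $\sum_{i\le n}e_i\beta^{n-i}$. The conjugate of this number under $\beta\mapsto\alpha$ tends to infinity, whereas the conjugates of the sums in \eqref{eq:nonsep} are bounded. So long prefixes are separated.
\end{proof}

\begin{lemma}\label{lem:growth}
If $\beta$ is branching then there is $\theta>0$ such that the following hold for all large $n$.
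\begin{enumerate}
\item For each $y\in J'$ there is a separated set of at least $e^{\theta n}$ words of length $n$, all mapping $y$ into $J$.
\item There is a separated set of at least $\beta^ne^{\theta n}$ words of length $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:steer}, each $y\in J'$ is mapped into $J$ by two separated words, and these map a neighbourhood of $y$ into $J'$. By compactness and Lemma \ref{lem:steer}, there is $n_0$ such that each $y\in J'$ is mapped into $J$ by two separated words of length $n_0$. Iterating gives (1).

For (2), take at least $\beta^n/(3c)$ points of $J'$ at mutual distances at least $3c\beta^{-n}$, and form the union of their sets from (1). Words belonging to different points have values at least $2c$ apart, so they are separated by \eqref{eq:nonsep}. Now decrease $\theta$.
\end{proof}

\begin{lemma}\label{lem:extract}
A set of words of length $n$ taking $N$ distinct values has a separated subset of size at least $Ne^{-o(n)}$.
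\end{lemma}

\begin{proof}
We may assume that $\beta$ is algebraic, of degree $d$ say. Let $u,u'\in\A^n$ be non-separated. Then $\Delta:=v(u)-v(u')$ is a polynomial in $\beta$ of degree less than $n$, and by \eqref{eq:nonsep} it is also a polynomial in $\beta^{-1}$. In both cases the coefficients lie in $\{-M,\ldots,M\}$. At each place of $\mathbb Q(\beta)$, use the first expression if $|\beta|\le1$ there, and the second otherwise. This shows that $\Delta$ is an algebraic integer whose conjugates are all $O(n)$. There are $O(n^d)$ such numbers, so a greedy selection gives the result.
\end{proof}

\subsection{Combinatorial preliminaries}
Fix $q$ with $b:=\beta^q\ge256$, and put $V_n:=\{v(w):w\in\A^{qn}\}$. Note that $V_n\subseteq V_{n+1}$.

Let $S\subset\Z$ be finite. An \emph{$S$-tree} is a map $f:\{0,1\}^S\to\mathbb R$ such that
\[
b^{-s-2}\le|f(\xi)-f(\xi')|\le b^{-s}
\]
whenever $s$ is the least index with $\xi_s\ne\xi'_s$. We call $s$ the \emph{scale} of the bit $\xi_s$, and we say that a set \emph{contains} $f$ if it contains its image. Fixing the bits outside a subset $S'\subseteq S$ turns an $S$-tree into an $S'$-tree.

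The points of $V_n$ may be extremely close together. The next proposition says that, nevertheless, $O(n)$ scales suffice to find a large tree in every large subset. It relies on the following case of a theorem of Mendel and Naor \cite[Theorem 1.1]{MN}: \emph{every finite metric space $(X,d)$ has a subset $X'$ with $|X'|\ge|X|^{1/2}$ carrying an ultrametric $\rho$ such that $d\le\rho\le256d$ on $X'$.}

\begin{proposition}\label{prop:trees}
For each $\theta>0$ there are $\tau,C>0$ with the following property. For every $n$ there is $\Lambda\subset\Z$ with $|\Lambda|\le Cn$, such that every $X\subseteq V_n$ with $|X|\ge e^{\theta n}$ contains an $S$-tree with $S\subseteq\Lambda$ and $|S|\ge\tau n$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\kappa:=b^2+1$. We show that for finite $X\subset\mathbb R$,
\begin{equation}\label{eq:pajor}
\sum_{S:\ X\text{ contains an }S\text{-tree}}\kappa^{|S|}\ \ge\ |X|^{1/2}.
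\end{equation}
The counting is of the kind used in \cite{PST}. Take $X'$ and $\rho$ as above, and round $\rho$ up to integer powers of $b$. It remains an ultrametric, and $b^{-2}\rho(x,y)\le|x-y|\le\rho(x,y)$. For non-empty $B\subseteq X'$, let $\cS(B)$ be the family of those $S$ for which some $f:\{0,1\}^S\to B$ satisfies $\rho(f(\xi),f(\xi'))=b^{-s}$ whenever $\xi,\xi'$ first differ at $s$. Such an $f$ is an $S$-tree.

We prove by induction that $\sum_{S\in\cS(B)}\kappa^{|S|}\ge|B|$. For a singleton, $\cS(B)=\{\emptyset\}$. Otherwise let $b^{-s}$ be the $\rho$-diameter of $B$. The relation $\rho<b^{-s}$ splits $B$ into classes $B_i$, at least two and at most $\kappa$ in number. Each $S\in\cS(B_i)$ lies in $(s,\infty)$ and belongs to $\cS(B)$. If $S$ belongs to two of the families $\cS(B_i)$, then also $S\cup\{s\}\in\cS(B)$. Hence $\sum_{S\in\cS(B)}\kappa^{|S|}\ge\sum_i\sum_{S\in\cS(B_i)}\kappa^{|S|}\ge|B|$.

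\textbf{Step 2.} Let $\cS$ be the finite family of all $S$ such that $V_n$ contains an $S$-tree. It is closed under taking subsets. Choose $S_1,S_2,\ldots\in\cS$ successively, with $S_r$ as large as possible subject to being disjoint from $\Lambda_{r-1}:=S_1\cup\cdots\cup S_{r-1}$. We claim that
\begin{equation}\label{eq:pack}
|\Lambda_r|\le3qn\log_2(rM+1).
\end{equation}
Choose a residue class $R$ modulo $3$ containing at least a third of $\Lambda_r$, and for $i\le r$ let $f_i$ be an $(S_i\cap R)$-tree in $V_n$. The map $(\xi^1,\ldots,\xi^r)\mapsto\sum_if_i(\xi^i)$ is injective. Indeed, if $s$ is the least scale at which two inputs differ, then the outputs differ by at least $b^{-s-2}-\sum_{j\ge1}b^{-s-3j}>0$. The image lies in the $r$-fold sumset of $V_n$, which has at most $(rM+1)^{qn}$ elements. This proves \eqref{eq:pack}.

The sizes $|S_r|$ are non-increasing, so $|S_r|\le\sigma_rn$, where $\sigma_r:=3qr^{-1}\log_2(rM+1)$. By the choice of $S_{r+1}$,
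\begin{equation}\label{eq:tail}
|S\setminus\Lambda_r|\le\sigma_{r+1}n\qquad(S\in\cS,\ r\ge1).
\end{equation}

\textbf{Step 3.} Every element $s$ of a member of $\cS$ lies in exactly one $S_r$; write $r=r(s)$. Let $0<\eps<1$. If $S\in\cS$ and $|S|\le\eps n$, then \eqref{eq:tail} gives
\[
\sum_{s\in S}\log r(s)\le\sum_{r\ge1}\frac{|S\setminus\Lambda_r|}r\le n\sum_{r\ge1}\frac{\min\{\eps,\sigma_{r+1}\}}r .
\]
Write $\kappa^{|S|}=\eps^{-|S|}\prod_{s\in S}r(s)\cdot\prod_{s\in S}\frac{\eps\kappa}{r(s)}$. The sum of the last product over all $S$ is at most $\prod_s(1+\frac{\eps\kappa}{r(s)})$. Therefore
\[
\sum_{S\in\cS,\ |S|\le\eps n}\kappa^{|S|}\le e^{n\psi(\eps)},\qquad
\psi(\eps):=\eps\log\frac1\eps+\sum_{r\ge1}\frac{\min\{\eps,\sigma_{r+1}\}}r+\eps\kappa\sum_{r\ge1}\frac{\sigma_r}r .
\]
Since $\sigma_r=O(r^{-1/2})$, we have $\psi(\eps)\to0$ as $\eps\to0$. Fix $\eps$ with $\psi(\eps)<\theta/2$, and $r$ with $\sigma_{r+1}\le\eps/2$. By \eqref{eq:pajor}, $X$ contains an $S$-tree with $|S|>\eps n$. By \eqref{eq:tail}, $|S\cap\Lambda_r|\ge\eps n/2$. So we may take $\Lambda=\Lambda_r$, $\tau=\eps/2$ and $C=r\sigma_r$.
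\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:alg}}\label{sec:proof}

\subsection{Counting expansions}
Suppose that $\beta$ is branching, that $b=\beta^q\ge256$, and that $W\subseteq\A^q$ is a separated set with $|W|>b$. We shall show that every point has an expansion made up almost entirely of words from $W$.

Let $\lambda\in(0,1]$. We cut a word $w\in\A^{qm}$ into $m$ blocks of length $q$, and give it the weight $\omega(w):=\lambda^j$, where $j$ is the number of blocks not in $W$. The weight of a set of words is the sum of their weights. For $y\in\mathbb R$ and $m\ge1$ put
\[
Z_m(y):=\max\{\omega(\F):\F\subseteq\A^{qm}\text{ separated},\ T_w(y)\in J\text{ for all }w\in\F\}.
\]
A set $\F$ attaining the maximum is called \emph{optimal} for $Z_m(y)$. For every separated $\F\subseteq\A^{qn}$, concatenation gives
\begin{equation}\label{eq:concat}
Z_{n+m}(y)\ge\sum_{u\in\F}\omega(u)Z_m(T_u(y)).
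\end{equation}
Hence $z_m:=\inf_{y\in J'}Z_m(y)\ge\lambda^m$ is supermultiplicative, and the limit
\[
\gamma=\gamma(\lambda):=\lim_{m\to\infty}\frac{\log z_m}m
\]
exists and is finite. Put $\Gamma:=\log(|W|/b)>0$.

\begin{proposition}\label{prop:key}
For every $\lambda\in(0,1]$ we have $\gamma(\lambda)\ge\Gamma$.
\end{proposition}

Lemma \ref{lem:growth} gives $\gamma(1)>0$, and clearly $|\gamma(\lambda)-\gamma(\lambda')|\le|\log\lambda-\log\lambda'|$. So it suffices to show that $\gamma$ omits the interval $(0,\Gamma)$. Until the proposition is proved, we fix $\lambda$ and suppose that
\[
0<\gamma<\Gamma,\qquad g:=\Gamma-\gamma.
\]

The plan is as follows. As $\gamma>0$, the words available from any starting point contain trees. When many trees branch at one scale, their sum is smooth at that scale, and the weight then grows at the rate $\Gamma$ for a while. Using blocks of many different lengths, we force this to happen for a proportion of the time that is bounded below. This contradicts the definition of $\gamma$.

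A \emph{forest} is a random variable $Y=y+f_1(\xi^1)+\cdots+f_r(\xi^r)$, where $r\ge0$, $y\in\mathbb R$, each $f_i$ is an $S_i$-tree, and all the bits $\xi^i_s$ are independent and fair. Its \emph{profile} is the function $\one_{S_1}+\cdots+\one_{S_r}$ on $\Z$. For a finitely supported $\phi:\Z\to\Z_{\ge0}$ put
\[
F_m(\phi):=\inf\{\log\E Z_m(Y):Y\text{ a forest with profile }\phi\text{ and all values in }J'\},
\]
where $\inf\emptyset=\infty$. Then $F_m(0)=\log z_m$. Conditioning on surplus bits shows that $F_m(\phi)\ge F_m(\phi')$ whenever $\phi\ge\phi'$. We use this monotonicity freely.

\begin{lemma}\label{lem:split}
There are $\tau,C>0$ for which the following holds. Let $L,D$ be positive integers with $2Lb^{-D}\le(\beta-1)\delta$. For a profile $\phi$ write $\phi|_n:=\phi\one_{(-\infty,n]}$ and $\phi^{(n)}(s):=\phi(s+n)\one_{[D,\infty)}(s)$.
\begin{enumerate}
\item If $\phi\le L$ and $n,m\ge1$, then $F_{n+m}(\phi)\ge F_n(\phi|_n)+F_m(\phi^{(n)})$.
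\item For all large $\ell$ there is a set of integers $\Lambda\subset[D,\infty)$ with $|\Lambda|\le C\ell$, such that if $\phi\le L$, $\ell<n<4\ell$ and $m\ge1$, then
\[
F_{n+m}(\phi)\ge F_n(\phi|_n)-\log2+\min_{S\subseteq\Lambda,\ |S|\ge3\tau\ell}F_m(\phi^{(n)}+\one_S).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a forest in $J'$ with profile $\phi$. Let $\zeta$ denote its bits of scale less than $n+D$. Write $Y_\zeta$ for $Y$ conditioned on $\zeta$, and $y_\zeta$ for the value of $Y_\zeta$ when the remaining bits are $0$. As $\zeta$ varies, $y_\zeta$ is a forest in $J'$ with profile at least $\phi|_n$. So if $\F_\zeta$ is optimal for $Z_n(y_\zeta)$, then
\begin{equation}\label{eq:shallow}
\E_\zeta\,\omega(\F_\zeta)\ge e^{F_n(\phi|_n)}.
\end{equation}
We have $b^n|Y_\zeta-y_\zeta|\le2Lb^{-D}\le(\beta-1)\delta$. Hence for $w\in\F_\zeta$, the forest $T_w(Y_\zeta)=b^nY_\zeta-v(w)$ has all its values in $J'$. Its profile is $\phi^{(n)}$. By \eqref{eq:concat},
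\begin{equation}\label{eq:deep}
\E Z_{n+m}(Y_\zeta)\ge\sum_{w\in\F_\zeta}\omega(w)\,\E Z_m(T_w(Y_\zeta)).
\end{equation}
Together with \eqref{eq:shallow} this proves (1).

For (2), apply Proposition \ref{prop:trees} to $V_{4\ell}$ with $\theta=\gamma/8$. After renaming the constants, we get a set $\Lambda$ with $|\Lambda|\le C\ell$ such that any $e^{\gamma\ell/2}$ or more points of $V_{4\ell}$ contain an $S$-tree with $S\subseteq\Lambda$ and $|S|\ge4\tau\ell$. The constants do not depend on $L$ or $D$. The set $v(\F_\zeta)\subseteq V_{4\ell}$ has diameter at most $c$, so the scales of any tree in it are at least $-2-\log_bc$. For large $\ell$ we may therefore delete the scales below $D$ from $\Lambda$ and from such an $S$, and keep $|S|\ge3\tau\ell$.

The map $v$ is injective on $\F_\zeta$. Divide $\F_\zeta$ into at most $4\ell$ classes of words of equal weight. From each class, repeatedly remove a subset $\mathcal T$ for which $v(\mathcal T)$ is the image of such a tree $f$, until fewer than $e^{\gamma\ell/2}$ words remain. For large $\ell$ the total weight remaining is at most
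\[
4\ell e^{\gamma\ell/2}\le z_n/2\le\omega(\F_\zeta)/2 .
\]
The words of $\mathcal T$ contribute $\omega(\mathcal T)\,\E Z_m(b^nY_\zeta-f(\xi))$ to \eqref{eq:deep}, where $\xi$ consists of new fair bits. Here $b^nY_\zeta-f(\xi)$ is a forest in $J'$ with profile $\phi^{(n)}+\one_S$. Summing over $\mathcal T$ and using \eqref{eq:shallow} gives (2).
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\eps>0$. For all large $k$, if $s>k$ and $\phi(s)\ge b^{2k}$, then
\[
F_s(\phi)\ge(\gamma-\eps)s+gk/2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\phi=N\one_{\{s\}}$ with $N=\lceil b^{2k}\rceil$. Let $Y$ be a forest in $J'$ with this profile, and let $y\in J'$ be its mean. Then $X:=b^{s-k}(Y-y)$ is a sum of $N$ independent symmetric variables $\pm\delta_i$ with $\frac12b^{-k-2}\le\delta_i\le\frac12b^{-k}$. Its standard deviation lies in $[\frac12b^{-2},1]$. By the Berry--Esseen theorem \cite[XVI.5]{Feller}, its distribution function is within $O(b^{2-k})$ of that of the centred Gaussian with the same variance. The density of this Gaussian on $[-c,c]$ is bounded below in terms of $b$ and $c$. So there are $c_1>0$ and $k_0\ge1$, depending only on $b$ and $c$, such that
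\[
\mathbb P(X\in U)\ge c_1|U|\quad\text{for every interval }U\subseteq[-c,c]\text{ of length }|U|\ge b^{k_0-k}.
\]

Let $\F$ be optimal for $Z_{s-k}(y)$, and take $u\in\F$ and $w\in W^{k-k_0}$. Then $T_{uw}(Y)\in J$ exactly when $X$ lies in $T_w^{-1}(J)-T_u(y)$. This interval is contained in $[-c,c]$ and has length at least $b^{k_0-k}$. The words $uw$ form a separated set and $\omega(uw)=\omega(u)$. Hence \eqref{eq:concat} gives
\[
\E Z_s(Y)\ge z_{k_0}\sum_{u,w}\omega(u)\,\mathbb P(T_{uw}(Y)\in J)\ge c_1z_{k_0}\,z_{s-k}\,e^{\Gamma(k-k_0)}.
\]
There is $C_\eps$ with $\log z_t\ge(\gamma-\eps)t-C_\eps$ for all $t\ge1$. So $F_s(\phi)\ge(\gamma-\eps)s+gk-C'_\eps$, where $C'_\eps$ does not depend on $k$ or $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $\tau$ and $C$ from Lemma \ref{lem:split}, and put
\[
K:=\lceil C^2/\tau\rceil,\qquad\eps:=\frac{g\tau}{50K}.
\]
For a large integer $k$ put
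\[
N:=\lceil b^{2k}\rceil,\qquad Q:=\lceil4N/\tau\rceil,\qquad L:=QK,\qquad D:=3k,\qquad\eta:=\frac g{6L}.
\]
Since $L=O(b^{2k})$, we can fix $k$ so large that Lemmas \ref{lem:split} and \ref{lem:smooth} both apply. Put $\gamma_j:=\gamma-2\eps-\eta N+j\eta\tau/2$. We prove the following for $j=0,\ldots,Q$ by induction.

\medskip
\noindent$(\mathrm P_j)$\quad\emph{There is $m_j$ such that for all $m\ge m_j$ and all profiles $\phi\le L-jK$,}
\[
F_m(\phi)\ge\gamma_jm+\eta\sum_{s=1}^m\phi(s).
\]

\noindent This suffices. Indeed $(\mathrm P_Q)$ with $\phi=0$ gives $\gamma\ge\gamma_Q$, whereas
\[
\gamma_Q\ge\gamma-2\eps+\frac{Q\eta\tau}4=\gamma-\frac{g\tau}{25K}+\frac{g\tau}{24K}>\gamma .
\]

\textbf{The case $j=0$.} Let $R:=\{1\le s<m:\phi(s)\ge N\}$. Put $t_0:=0$, and greedily choose $t_1<\cdots<t_p$ in $R$ with $t_i-t_{i-1}\ge D$ and $p\ge|R|/D-1$. Apply Lemma \ref{lem:split}(1) at the times $t_1,\ldots,t_p$ in turn. The $i$-th piece has length $t_i-t_{i-1}$, and its profile is at least $N$ at the scale $t_i-t_{i-1}$. So Lemma \ref{lem:smooth} applies to it. The final piece contributes at least $\log z_{m-t_p}$. Thus
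\[
F_m(\phi)\ge(\gamma-\eps)m+pgk/2-C_\eps\ge(\gamma-\eps)m+\eta L|R|-gk/2-C_\eps .
\]
Since $\sum_{s=1}^m\phi(s)\le L(|R|+1)+Nm$, this gives $(\mathrm P_0)$.

\textbf{The inductive step.} Assume $(\mathrm P_j)$ for some $j<Q$. Fix $\ell\ge\max\{m_j,D\}$ so large that Lemma \ref{lem:split}(2) applies and
\begin{equation}\label{eq:ell}
\frac{\eta LD+\log2}{2\ell}\le\frac{\eta\tau}4 .
\end{equation}
Let $\Lambda$ be the set given by that lemma. For large $m$ put $p:=\lfloor m/(2\ell)\rfloor-1$.

We first choose times $t_1,\ldots,t_p$ so that the sets $t_i+\Lambda$ do not overlap too much. Pick them independently, with $t_i$ uniform among the integers in $[2\ell i,2\ell i+\ell)$. Let $\Lambda_i$ be the set of $s\in\Lambda$ such that $t_i+s$ lies in at most $K$ of the sets $t_1+\Lambda,\ldots,t_p+\Lambda$. Given $t_i$ and $s$, the expected number of $i'\ne i$ with $t_i+s\in t_{i'}+\Lambda$ is at most $|\Lambda|/\ell\le C$. By Markov's inequality, $\E|\Lambda\setminus\Lambda_i|\le C^2\ell/K\le\tau\ell$. So we can fix the $t_i$ with
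\begin{equation}\label{eq:offsets}
\sum_{i=1}^p|\Lambda\setminus\Lambda_i|\le\tau\ell p .
\end{equation}
Put $t_0:=0$ and $t_{p+1}:=m$. Then $\ell<t_{i+1}-t_i<4\ell$ for $0\le i\le p$.

Let $\phi\le L-(j+1)K$. Apply Lemma \ref{lem:split}(2) at the times $t_1,\ldots,t_p$ in turn. After the $i$-th application, replace the minimising set $S$ by $S_i:=S\cap\Lambda_i$, as monotonicity allows. No integer lies in more than $K$ of the sets $t_i+\Lambda_i$. Hence all the profiles that arise are bounded by $L-jK$, as is
\[
\phi^*:=\phi+\sum_{i=1}^p\one_{t_i+S_i}.
\]
We obtain
\[
F_m(\phi)\ge\sum_{i=0}^pF_{t_{i+1}-t_i}(\phi_i)-p\log2,
\]
where $\phi_i(s):=\phi^*(t_i+s)$ for $D\le s\le t_{i+1}-t_i$, and $\phi_i(s):=0$ otherwise. Applying $(\mathrm P_j)$ to each term gives
\[
F_m(\phi)\ge\gamma_jm+\eta\sum_{s=1}^m\phi^*(s)-(p+1)(\eta LD+\log2).
\]
By \eqref{eq:offsets}, $\sum_i|S_i|\ge2\tau\ell p\ge\tau m-4\tau\ell$. As $\Lambda$ is a fixed finite set, only boundedly many of the sets $t_i+S_i$ extend beyond $m$. Thus $\sum_{s=1}^m\phi^*(s)\ge\sum_{s=1}^m\phi(s)+\tau m-O(1)$, where the constant does not depend on $m$ or $\phi$. Now \eqref{eq:ell} gives
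\[
F_m(\phi)\ge\Big(\gamma_j+\frac{3\eta\tau}4\Big)m+\eta\sum_{s=1}^m\phi(s)-O(1),
\]
and $(\mathrm P_{j+1})$ follows.
\end{proof}

\subsection{Construction of the expansions}
Let $\mu$ be an ergodic measure on $\A^{\mathbb N}$, and let $H_n(\mu)$ be the Shannon entropy of $v(a_1\ldots a_n)$ when $(a_i)$ has law $\mu$. This sequence is subadditive. Put $h_\beta(\mu):=\lim_nH_n(\mu)/n=\inf_nH_n(\mu)/n$.

\begin{theorem}\label{thm:general}
Let $\mu$ be an ergodic measure on $\A^{\mathbb N}$.
\begin{enumerate}
\item If $\beta$ is branching and $h_\beta(\mu)\ge\log\beta$, then every $x\in(0,c)$ has a $\mu$-generic $\beta$-expansion.
\item Let $\beta\in(1,M+1)$ and $q\ge1$. The set of $x$ having a $\beta$-expansion in which each $z\in\A^q$ has frequency $\mu[z]$ is of Hausdorff dimension at most $H_q(\mu)/(q\log\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Call a word of length $n$ \emph{$(r,\eps)$-typical} if each word $z$ of length at most $r$ occurs in it between $(\mu[z]-\eps)n$ and $(\mu[z]+\eps)n$ times. Fix $r$ and $\eps\in(0,1)$.

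By the ergodic theorem, $a_1\ldots a_n$ is $(r,\eps)$-typical with probability $1-o(1)$. If the typical words take $N_n$ values, it follows that $n\log\beta\le H_n(\mu)\le\log N_n+o(n)$. By Lemma \ref{lem:extract} there is a separated set $W_1$ of at least $\beta^ne^{-o(n)}$ typical words of length $n$. Let $W_2$ be the set of words of length $\lceil\eps n\rceil$ given by Lemma \ref{lem:growth}(2). Put $W:=W_1W_2$ and $q:=n+\lceil\eps n\rceil$. For large $n$, the set $W$ is separated and consists of $(r,3\eps)$-typical words, and we have $|W|>\beta^q\ge256$ and $q\ge r/\eps$.

Choose $\lambda$ with $\lambda^\eps(M+1)^q<1$. By Proposition \ref{prop:key}, $z_m\ge1$ for all large $m$. The words of $\A^{qm}$ with at least $\eps m$ blocks outside $W$ have total weight less than $1$. So every $y\in J'$ is mapped into $J$ by a word of $\A^{qm}$ with fewer than $\eps m$ such blocks. This word is $(r,5\eps)$-typical.

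Consequently, for each $j$ there is $n_j\ge j^2$ such that every $y\in J'$ is mapped into $J\subset J'$ by some $(j,1/j)$-typical word of length $n_j$. Given $x\in(0,c)$, map it into $J$ by Lemma \ref{lem:steer}. Then, for $j=1,2,\ldots$ in turn, apply $jn_{j+1}$ such words of length $n_j$ one after another. The resulting sequence is a $\mu$-generic expansion of $x$.

(2) Let $(a_i)$ be such an expansion of $x$, and let $\eps>0$. For $0\le j<q$, cut $a_{j+1}\ldots a_{j+qk}$ into $k$ blocks of length $q$, and form the empirical distribution of their values. As $k\to\infty$, the average of these $q$ distributions tends to the law of $v(a_1\ldots a_q)$ under $\mu$. By concavity of entropy, for all large $k$ one of them has entropy at most $H_q(\mu)+\eps$. At most $e^{k(H_q(\mu)+\eps)+o(k)}$ sequences of $k$ values have this property. Such a sequence, together with $j$ and $a_1\ldots a_j$, confines $x$ to an interval of length $c\beta^{-qk}$. So for all large $k$, the point $x$ lies in a fixed union of at most $e^{k(H_q(\mu)+2\eps)}$ intervals of this length. The bound follows.
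\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:branch}(1), $\beta$ is branching. As $v$ is injective on each $\A^n$, the quantity $h_\beta(\mu)$ is the entropy of $\mu$. So statement (1) follows from Theorem \ref{thm:general}, taking $q$ large in its second part. Statement (2) follows by applying that theorem to the Bernoulli measure with weights $(p_d)$, with $q=1$. The uniform Bernoulli measure has entropy $\log(M+1)>\log\beta$, which gives the normal expansions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
If $\beta$ is not Pisot, then it is branching by Lemma \ref{lem:branch}, and we apply Theorem \ref{thm:general} to the uniform Bernoulli measure.

If $\beta$ is Pisot, we use a known obstruction (see \cite{EK,BakU}). The orbit of any expansion of $1\in(0,c)$ consists of elements of $\Z[\beta]$ whose conjugates are all bounded, so it is finite. A normal expansion contains $0^n1$ for every $n$, so its orbit contains arbitrarily small positive numbers. Hence $1$ has no normal expansion.
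\end{proof}

Let $N_n(x)$ be the number of words of length $n$ that begin an expansion of $x$. Feng and Sidorov \cite{FS} showed that for $M=1$ and $\beta<\G(1)$ this grows exponentially for every $x\in(0,c)$. Proposition \ref{prop:key} gives the best possible rate.

\begin{corollary}
Suppose that $\beta\in(1,\G(M))$ has no exact overlaps. Then for every $x\in(0,c)$,
\[
\liminf_{n\to\infty}\frac{\log N_n(x)}n\ge\log\frac{M+1}\beta,\qquad
\limsup_{r\to0}\frac{\log\nu_\beta([x-r,x+r])}{\log r}\le1 .
\]
\end{corollary}

\begin{proof}
For the first inequality take $W=\A^q$ and $\lambda=1$, and use Lemma \ref{lem:steer} and the monotonicity of $N_n(x)$ in $n$. The second follows because an interval of radius $c\beta^{-n}$ about $x$ has $\nu_\beta$-measure at least $N_n(x)(M+1)^{-n}$.
\end{proof}

The rate cannot be improved, since $\int_IN_n(x)\,dx=c\big(\frac{M+1}\beta\big)^n$.

\section{Numbers without normal expansions and examples}\label{sec:ex}

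Let $M=1$ and let $\beta\in(1,2)$ be Pisot. Garsia \cite{Garsia} proved that $h_\beta<\log\beta$. By Theorem \ref{thm:general}(2), the numbers with a normal $\beta$-expansion form a set of Hausdorff dimension less than one. So Sidorov's question \cite[Section 4]{Sid} has a negative answer. Simple normality behaves differently: for every $\beta\in(1,2)$ almost every $x$ has a simply normal expansion \cite[Theorem 4.1]{BK}.

The next lemma uses the points that determine $\G(M)$ in \cite{BakG}.

\begin{lemma}\label{lem:sharp}
If $\beta\ge\G(M)$, then some $x\in(0,c)$ has no normal expansion. If also $M\ge2$, then $x$ has no simply normal expansion.
\end{lemma}

\begin{proof}
Let $k:=\lfloor M/2\rfloor$, and let $x$ have the periodic expansion $(k,M-k)^\infty$. Its orbit is $\{x,c-x\}$, and
\[
x\le c-x=\frac{(M-k)\beta+k}{\beta^2-1}.
\]
The condition $\beta\ge\G(M)$ says exactly that the right-hand side is at most $1$. So changing a digit of this expansion sends the orbit outside $(0,c)$. Every expansion of $x$ is therefore either $(k,M-k)^\infty$ or eventually constant.
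\end{proof}

We now give, for each $M\ge3$, a Pisot number $\beta<\G(M)$ with $1\in\mathcal N_\beta(M)$.

\begin{example}\label{ex:big}
Let $M\ge5$ and $\beta=\lceil M/2\rceil$. Then $\beta<\G(M)$ and $\beta\ge c$. The orbit of any expansion of $1$ consists of integers. If the digit $0$ is used at a positive integer $y$, then the next point is $\beta y\ge c$, and all later digits must equal $M$. At $y=0$ all later digits equal $0$. So each expansion of $1$ either omits the digit $0$ or is eventually constant.
\end{example}

\begin{example}\label{ex:small}
Let $M=3$, and let $\beta\approx2.65897$ be the real root of $\beta^3=2\beta^2+\beta+2$. Then $\beta<\G(3)=1+\sqrt3$ and $c\approx1.808$. Put
\begin{align*}
O&:=\{0,\ 1,\ \beta-1,\ \beta-2,\ \beta^2-\beta-3,\ \beta^2-2\beta,\ \beta^2-2\beta-1\}\\
&\approx\{0,\ 1,\ 1.659,\ 0.659,\ 1.411,\ 1.752,\ 0.752\}.
\end{align*}
Direct calculation gives $T_d(O)\cap I\subseteq O$ for every digit $d$. The only non-zero point of $O$ at which the digit $0$ can be used is $\beta-2$. The next two steps are then forced:
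\[
\beta-2\xrightarrow{\ 0\ }\beta^2-2\beta\xrightarrow{\ 3\ }\beta-1\xrightarrow{\ 3\ }\beta^2-\beta-3 .
\]

Let $M=4$, and let $\beta\approx2.91964$ be the real root of $\beta^3=2\beta^2+2\beta+2$. Then $\beta<\G(4)=3$ and $c\approx2.084$. The same invariance holds for
\begin{align*}
O&:=\{0,1,2,\ \beta-1,\ \beta-2,\ 2\beta-4,\ \beta^2-\beta-4,\ \beta^2-2\beta-1,\ \beta^2-2\beta-2,\ 2\beta^2-4\beta-4\}\\
&\approx\{0,1,2,\ 1.920,\ 0.920,\ 1.839,\ 1.605,\ 1.685,\ 0.685,\ 1.370\}.
\end{align*}
The only non-zero point of $O$ at which $0$ can be used is $\beta^2-2\beta-2$, and again two steps are forced:
\[
\beta^2-2\beta-2\xrightarrow{\ 0\ }2\xrightarrow{\ 4\ }2\beta-4\xrightarrow{\ 4\ }2\beta^2-4\beta-4 .
\]

In both cases, an expansion of $1$ either ends in $0^\infty$ or has every $0$ followed by $MM$. So it is not simply normal.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:Q4}]
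Only countably many bases have exact overlaps, so the first assertion follows from Theorem \ref{thm:main} and Lemma \ref{lem:sharp}. It shows that a critical value could only be $\G(M)$. For $M\ge3$, Examples \ref{ex:big} and \ref{ex:small} rule this out.
\end{proof}

We finish with the cases that our results leave open.
\begin{itemize}
\item[{\bf Q1.}] Let $M$ be odd. Is every $\beta<\G(M)$ that is neither Pisot nor Salem branching? By Theorem \ref{thm:general}, this would remove the extra hypothesis from Theorem \ref{thm:alg}.
\item[{\bf Q2.}] Does the conclusion of Theorem \ref{thm:alg} hold for Salem numbers? By Theorem \ref{thm:general}(2), only those with $h_\beta\ge\log\beta$ are in doubt.
\item[{\bf Q3.}] If $\beta\in[\G(M),M+1)$ has no exact overlaps, does almost every $x$ have a normal expansion?
\item[{\bf Q4.}] Is $\mathcal N_\beta(2)$ empty for every $\beta<2$?
\end{itemize}

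\end{document}
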